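\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}\def\H{\mathbb{H}}
\def\D{\mathcal{D}}\def\O{\mathcal{O}}\def\NN{\mathcal{N}}
\def\PP{\mathcal{P}}\def\UU{\mathcal{U}}
\def\Stab{\mathrm{Stab}}\def\ch{\mathrm{ch}}\def\td{\mathrm{td}}
\def\Hom{\mathrm{Hom}}\def\NS{\mathrm{NS}}\def\CH{\mathrm{CH}}
\def\sys{\mathrm{sys}}\def\vol{\mathrm{vol}}\def\area{\mathrm{area}}
\def\disc{\mathrm{disc}}\def\GLt{\widetilde{\mathrm{GL}^+(2,\R)}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{Flat tori in derived categories and\\ systolic inequalities for Calabi--Yau threefolds}
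\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety containing an elliptic curve whose points are not all rationally equivalent, for example a very general quintic threefold. We prove that every Bridgeland stability condition on $X$ contains a flat torus: a lattice of rank two in which every nonzero class is represented by a semistable object. We deduce Fan's systolic inequality
\[
\sys(\sigma)^2\leq C\cdot\vol(\sigma)
\]
on the $\GLt$-orbits of all of Li's stability conditions on a very general quintic. We also prove the inequality on the whole distinguished component of the stability manifold for every Calabi--Yau threefold with infinite fundamental group that is not an abelian variety.
\end{abstract}

\tableofcontents

\section{Introduction}

A lattice in $\C$ of covolume $A$ contains a nonzero vector of squared length at most $\frac{2}{\sqrt3}A$. This is the flat case of Loewner's torus inequality. Fan \cite{Fan} read it as a statement about special Lagrangians and asked for a mirror statement in all dimensions.

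Let $X$ be a smooth complex projective variety, $\D(X)$ its bounded derived category, and $\NN(X)$ its numerical Grothendieck group. The \emph{systole} and the \emph{volume} of a stability condition $\sigma=(Z,\PP)$ on $\D(X)$ are \cite{Fan,FKY}
\[
\sys(\sigma)=\min_{E\text{ semistable}}|Z(E)|,\qquad
\vol(\sigma)=\Big|\sum_{i,j}\chi^{i,j}Z(E_i)\overline{Z(E_j)}\Big|,
\]
where $(\chi^{i,j})$ is the inverse of the matrix of the Euler form in a basis $\{E_i\}$ of $\NN(X)$.

\begin{Question}[\cite{Fan}]\label{Q}
Let $X$ be a Calabi--Yau manifold. Is there a constant $C$ such that $\sys(\sigma)^2\leq C\cdot\vol(\sigma)$ for all $\sigma$ in the distinguished component $\Stab^\dagger(X)$?
\end{Question}

Fan answered this for elliptic curves and K3 surfaces. He singled out the case of threefolds, in particular the stability conditions constructed by Li \cite{Li19} on the quintic.

Two difficulties appear in dimension three. First, there is no known numerical criterion for the existence of semistable objects. Second, the volume is invariant under all area-preserving linear distortions of the central charge. So even on a single $\GLt$-orbit, the inequality says that \emph{every} centred ellipse of a certain area, however thin, contains the central charge of a semistable object. No finite set of classes can achieve this.

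Our first goal is an existence theorem that deals with both difficulties.

\begin{Def}\label{def:torus}
A \emph{flat torus} in a stability condition $\sigma=(Z,\PP)$ is a subgroup $L$ of rank two in the lattice of $\sigma$ such that every nonzero element of $L$ is the class of a $\sigma$-semistable object. By the support property, $Z$ maps $L$ isomorphically onto a lattice in $\C$. We write $\area(L)$ for its covolume.
\end{Def}

We call a morphism $f\colon T\to X$ from an elliptic curve \emph{varying} if the class of $f(t)$ in $\CH_0(X)_\Q$ depends on $t$. Thus its image is not a constant cycle curve in the sense of \cite{Huy14}. A stability condition is \emph{geometric} if all skyscraper sheaves $\O_x$ are stable of the same phase.

\begin{Thm}[see Theorem \ref{thm:torus}]\label{thm:A}
Let $X$ be a smooth projective variety with a varying elliptic curve $f\colon T\to X$. Then every $\sigma\in\Stab(X)$ contains a flat torus $L$. If $\sigma$ is geometric, then $L$ can be chosen so that
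\[
\frac{\sqrt3}{2}\,\sys(\sigma)^2\ \leq\ \area(L)\ \leq\ \Big|\Im\big(Z(\O_x)\overline{Z(f_*\O_T)}\big)\Big|.
\]
\end{Thm}

The theorem holds in every dimension and on every component of $\Stab(X)$. It applies to very general quintic threefolds, to all manifolds with trivial canonical bundle that are fibred in genus one curves or K3 surfaces, and to Hilbert schemes of points on K3 surfaces (Propositions \ref{prop:examples} and \ref{prop:quintic}). For every stability condition on these varieties, it follows that the systole stays bounded under area-preserving distortions, that the phases of stable objects are dense, and that the number of stable classes grows at least quadratically (Corollary \ref{cor:masur}). The last statement is the analogue of Masur's lower bound for flat surfaces \cite{Mas}.

Our second goal is to compare area with volume on threefolds. For an ample class $H$, a class $\beta\in\NS(X)_\R$ and $\ch^\beta=e^{-\beta}\ch$, the central charges of Bayer--Macr\`i--Stellari \cite{BMS} have the form
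\begin{equation}\label{eq:BMS}
Z=\big(-\ch_3^\beta+bH\ch_2^\beta+aH^2\ch_1^\beta\big)
+i\Big(H\ch_2^\beta-\frac{\alpha^2}{2}H^3\ch_0\Big),\qquad a,\alpha>0,\ b\in\R.
\end{equation}

\begin{Thm}[see Section \ref{sec:strict}]\label{thm:B}
Let $X$ be a simply connected Calabi--Yau threefold with a varying elliptic curve $f\colon T\to X$. Let $\sigma$ lie in the $\GLt$-orbit of a geometric stability condition with central charge \eqref{eq:BMS}. Then
\[
\sys(\sigma)^2\leq\frac{4\sqrt3\,\deg f^*H}{c_2(X)\cdot H}\cdot\vol(\sigma).
\]
In particular, on a very general quintic threefold, $\sys(\sigma)^2\leq\frac{6\sqrt3}{25}\vol(\sigma)$ holds on the orbits of all the stability conditions of \cite{Li19}.
\end{Thm}

Our third goal is a complete answer to Question \ref{Q} for a class of threefolds.

\begin{Thm}[see Section \ref{sec:infinite}]\label{thm:C}
Let $X$ be a smooth projective threefold with numerically trivial canonical class and infinite fundamental group. Assume that $X$ is not an abelian variety. Then there is a constant $C$ such that
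\[
\sys(\sigma)^2\leq C\cdot\vol(\sigma)\qquad\text{for all }\sigma\in\Stab^\dagger(X).
\]
If $X$ is the product of a K3 surface and an elliptic curve, this holds on all of $\Stab(X)$.
\end{Thm}

This covers all Calabi--Yau threefolds with $H^1(X,\O_X)=0$ and infinite fundamental group, including the Enriques Calabi--Yau threefold. The constant is explicit. We do not settle Question \ref{Q} on the whole of $\Stab^\dagger(X)$ for any simply connected threefold. Section \ref{sec:future} explains what is missing.

Here is the idea behind Theorem \ref{thm:A}. Stable bundles on $T$ need not push forward to semistable objects on $X$, so we look for a better functor than $f_*$. Liu \cite{Liu} attaches to $\sigma$ a family of stability conditions on $X\times T$ that satisfy a Bogomolov inequality. Among the stable objects whose fibres over $T$ have nonconstant class in $K_0(X)$, we take one of least discriminant. It cannot be destabilized anywhere in Liu's family. Going to the cusps of the family, we find that the functor with this kernel sends every stable sheaf on $T$ to a $\sigma$-semistable object.

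\subsection*{Related work}
Haiden \cite{Hai} proved a systolic bound for almost geometric forms on symplectic tori, and Kim \cite{Kim} proved systolic inequalities for Ginzburg algebras of Dynkin quivers. Density of phases was raised in \cite{DHKK}, and semistable classes on K3 surfaces were counted in \cite{AFL}. Stability conditions on Calabi--Yau threefolds with infinite fundamental group were constructed in \cite{BMS,Liu,Dut}. They are now known to exist on all projective varieties \cite{Li26,LLL,Che}.

Several ideas below have precedents. Induction on the discriminant is standard in tilt stability \cite[Appendix A]{BMS}. Ouchi \cite{Ouc}, in his study of K3 surfaces, uses Mumford's theorem on zero-cycles to produce a stable factor that moves. The use of $\mathrm{Pic}^0$ to control supports comes from \cite{FLZ}, and restriction of stability conditions to fibres, as in Lemma \ref{lem:restrict}, is studied in \cite{LMPSZ}. The final use of Minkowski's theorem in Section \ref{sec:infinite} follows \cite{Fan}.

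\subsection*{Organization}
Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:product} studies products with an elliptic curve. Sections \ref{sec:torus}, \ref{sec:strict} and \ref{sec:infinite} prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. Section \ref{sec:future} lists open problems.

\section{Stability conditions, systoles and volumes}\label{sec:prelim}

\subsection{Bridgeland stability conditions}

We work over $\C$, and all functors are derived. A stability condition \cite{Bri07} on $\D(X)$ is always assumed to satisfy the support property with respect to a lattice $\Lambda$ that is a quotient of $\NN(X)$. It is \emph{full} if $\Lambda=\NN(X)$, and $\Stab(X)$ is the space of full stability conditions. It is \emph{rational} if $Z(\Lambda)$ is a subgroup of rank two in $\Q+i\Q$. The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors. We write $m_\sigma$ for the mass and $d$ for Bridgeland's distance between slicings.

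We use the following known facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:walls} Stability of an object is an open condition on $\sigma$, and so is being geometric. Semistability of an object is a closed condition, and so is the existence of a semistable object of a given class. See \cite[Section 9]{Bri08} and \cite[Section 3]{BM11}.
\item\label{S:unique} If $(Z,\PP)$ and $(Z,\PP')$ are stability conditions and $\PP'(\phi)\subset\PP[\phi-\eta,\phi+\eta]$ for some $\eta<1$ and all $\phi$, then $\PP=\PP'$ \cite[Lemmas 6.1 and 6.4]{Bri07}.
\item\label{S:deform} Let $Q$ be a quadratic form on $\Lambda_\R$ that is nonnegative on $\sigma$-semistable classes and negative definite on $\ker Z$. Let $P$ be the component, containing $Z$, of the set of central charges whose kernel is $Q$-negative definite. Then the component of $\sigma$ in the preimage of $P$ is a covering space of $P$, and $Q\geq0$ on the semistable classes at each of its points \cite[Proposition A.5]{BMS}, \cite{Bay}.
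\item\label{S:pic} Tensoring with a line bundle in $\mathrm{Pic}^0$ preserves every stability condition \cite[Theorem 3.5.1]{Pol}.
\item\label{S:mass} Mass is subadditive in exact triangles \cite[Proposition 3.3]{Ike}.
\item\label{S:induce} Let $\pi\colon Y\to X$ be finite \'etale, and suppose that $\pi_*\O_Y\otimes\PP(\phi)\subset\PP(\phi)$ for all $\phi$. Then $Z\circ\pi_*$ and the subcategories $\{E:\pi_*E\in\PP(\phi)\}$ form a stability condition on $\D(Y)$ \cite[Section 2.2]{Pol}.
\end{enumerate}

We also use an elementary remark. Let $\O(1)$ be ample on a smooth projective variety. Resolve a coherent sheaf by sums of negative powers of $\O(1)$ and truncate beyond the dimension. This shows that
\begin{equation}\label{eq:resolve}
\parbox{0.85\textwidth}{every coherent sheaf is a direct summand of a finite iterated extension of objects $\O(-k)[j]$ with $k,j\geq0$.}
\end{equation}

\subsection{Systoles, areas and volumes}

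If $L$ is a flat torus in $\sigma$, then Loewner's inequality for the lattice $Z(L)$ gives
\begin{equation}\label{eq:loewner}
\sys(\sigma)^2\leq\frac{2}{\sqrt3}\area(L).
\end{equation}
An element $g\in\GLt$ does not change the set of semistable objects. It composes $Z$ with a linear map of $\C$, whose determinant we denote by $\delta(g)$. So $L$ is also a flat torus in $\sigma\cdot g$, and its area is multiplied by $\delta(g)$.

Write $Z=\chi(x,-)$ with $x\in\NN(X)_\C$. Expanding in a basis gives
\begin{equation}\label{eq:vol}
\vol(\sigma)=|\chi(\overline x,x)|.
\end{equation}
Suppose that $K_X$ is numerically trivial and $Z=\int_X\Theta\cdot\ch$, where $\Theta$ is a complex combination of algebraic classes. By Riemann--Roch, \eqref{eq:vol} becomes
\begin{equation}\label{eq:volTheta}
\vol(\sigma)=\Big|\int_X\Theta^\vee\cdot\overline\Theta\cdot\td(X)^{-1}\Big|,
\end{equation}
where $\vee$ acts on $H^{2k}$ by $(-1)^k$. If moreover $\dim X$ is odd, then $\chi$ is alternating, so $\vol(\sigma\cdot g)=\delta(g)\vol(\sigma)$.

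\section{Products with an elliptic curve}\label{sec:product}

Let $T$ be an elliptic curve. Let $p$ and $q$ be the projections from $X\times T$ to $X$ and $T$. For $K\in\D(X\times T)$ and a stable sheaf $F$ on $T$, set
\[
K_F\coloneqq p_*(K\otimes q^*F^\vee)[1]\in\D(X).
\]
For $F=\O_t$ this is the derived fibre $K_t$ of $K$ over $t$. Since $T$ has trivial canonical bundle, we have, for all $V\in\D(X)$,
\begin{equation}\label{eq:adj}
\Hom(K,V\boxtimes F)=\Hom(K_F,V),\qquad \Hom(V\boxtimes F,K)=\Hom(V,K_F[-1]).
\end{equation}

Up to sign, every primitive class in $\NN(T)$ is the class of a stable sheaf. The stable sheaves of that class are the images of the sheaves $\O_t$ under a Fourier--Mukai autoequivalence of $\D(T)$, which extends to $\D(X\times T)$. In particular, if $K_F=0$ for all stable $F$ of one class, then $K=0$.

\subsection{Restriction to the first factor}

\begin{Lem}\label{lem:restrict}
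Let $(Z',\PP')$ be a stability condition on $\D(X\times T)$, and let $F$ be a stable sheaf on $T$.
\begin{enumerate}[label=(\alph*)]
\item Every stable factor of an object $V\boxtimes F$ has the form $V'\boxtimes F$.
\item The central charge $V\mapsto Z'(V\boxtimes F)$ and the subcategories
\[
\PP^F(\phi)\coloneqq\{V:V\boxtimes F\in\PP'(\phi)\}
\]
form a stability condition on $\D(X)$.
\item If $K\in\PP'(\phi)$, then $K_F\in\PP^F[\phi,\phi+1]$. If moreover $K$ is stable and not of the form $V\boxtimes F$, then $K_F\in\PP^F(\phi,\phi+1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a) and (b), we may apply an autoequivalence and assume $F=\O_t$. Then $V\boxtimes F=i_*V$, where $i$ is the inclusion of the fibre over $t$.

(a) By \ref{S:pic}, the divisible group $\mathrm{Pic}^0(T)$ permutes the finitely many stable factors of $i_*V$. Hence it fixes each of them. Let $K$ be such a factor. For every $k$, the cohomology sheaves of $q_*(K\otimes p^*\O_X(k))$ are invariant under $\mathrm{Pic}^0(T)$, so they have rank zero, as one sees by taking determinants. Taking $k\gg0$ shows that $K$ is supported on finitely many fibres of $q$. Objects supported on different fibres are orthogonal. So the part of the filtration of $i_*V$ lying over $T\setminus\{t\}$ is a Harder--Narasimhan filtration of zero, and $K$ is supported over $t$.

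A local parameter at $t$ acts nilpotently on $K$. Since $\mathrm{End}(K)=\C$, it acts by zero. Its cone is $i_*i^*K$, so $i_*i^*K\cong K\oplus K[1]$. Apply the functor $i_*p_*$, which satisfies $i_*p_*i_*\cong i_*$. We get
\[
i_*p_*K\oplus i_*p_*K[1]\cong K\oplus K[1].
\]
By the Krull--Schmidt property, $K\cong i_*p_*K$.

(b) Apply $p_*$ to the filtration of $i_*V$ by stable factors. By (a), and after grouping factors of equal phase, we obtain a Harder--Narasimhan filtration of $V$. The required vanishing of morphisms holds because $i_*$ is faithful. The support property is inherited, with respect to the image of $\NN(X)$ in the lattice of $(Z',\PP')$.

(c) By \eqref{eq:adj}, $K_F$ has no nonzero map to an object of $\PP^F(<\phi)$, and $K_F[-1]$ receives no nonzero map from an object of $\PP^F(>\phi)$. This proves the first claim. Suppose that $K$ is stable and that there is a nonzero map, in either direction, between $K$ and some $V\boxtimes F\in\PP'(\phi)$. Then $K$ is a stable factor of $V\boxtimes F$. So the second claim follows from (a).
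\end{proof}

\subsection{Liu's product stability conditions}\label{sec:liu}

Fix a rational stability condition $\sigma=(Z,\PP)$ on $\D(X)$. For $K\in\D(X\times T)$, define
\[
z_0(K)=Z(p_*K),\qquad z_1(K)=Z(K_t),\qquad Q(K)=\Im\big(z_1(K)\overline{z_0(K)}\big).
\]
We regard $(z_0,z_1)$ as the class of $K$ in the lattice $Z(\Lambda)^2\subset\C^2$. Then $Q$ is a quadratic form of signature $(2,2)$, and it takes a discrete set of values on this lattice.

\begin{Thm}[{\cite[Sections 4 and 5]{Liu}}]\label{thm:liu}
There is a stability condition on $\D(X\times T)$ with central charge $z_0-iz_1$ such that $Q(K)\geq0$ for all semistable $K$. Its heart contains $V\boxtimes\O_t$ for all $V\in\PP(0,1]$.
\end{Thm}

In Liu's notation, $z_1=a+ic$, $z_0=b+id$ and $Q=bc-ad$, and both of his parameters are equal to $1$. The last assertion holds because $V\boxtimes\O_t$ lies in the Abramovich--Polishchuk heart and has $c=0$, so it belongs to the torsion class of his tilt.

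Consider the convex open cone
\[
\UU\coloneqq\{M\in\mathrm{End}_\R(\C):\Im(z\,\overline{Mz})>0\text{ for all }z\neq0\}.
\]
For $M\in\UU$, the form $Q$ is negative definite on the kernel of $Z_M\coloneqq z_0+Mz_1$. Multiplication by $-\tau$ belongs to $\UU$ for every $\tau$ in the upper half-plane $\H$. By \ref{S:deform}, Theorem \ref{thm:liu} extends to a continuous family of stability conditions
\[
\sigma_M=(Z_M,\PP_M),\qquad M\in\UU,
\]
with $Q\geq0$ on all semistable objects. Let $\PP_M^F$ be the slicings of $\D(X)$ given by Lemma \ref{lem:restrict}.

\begin{Lem}\label{lem:boxes}
\begin{enumerate}[label=(\alph*)]
\item $\PP_M^{\O_t}=\PP$ for all $M\in\UU$ and $t\in T$.
\item Let $F$ be a stable sheaf of rank $r$ and degree $e$, and let $\tau\in\H$. Put $\alpha_\tau(F)=\frac1\pi\arg(e-r\tau)\in(-1,0]$. Then $\PP_{-\tau}^F(\phi+\alpha_\tau(F))=\PP(\phi)$ for all $\phi$.
\end{enumerate}
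\end{Lem}

\begin{proof}
(a) The central charge of $\PP_M^{\O_t}$ is $Z$. For $M=-i$, its heart contains $\PP(0,1]$, hence equals it. The slicing $\PP_M^{\O_t}$ depends continuously on $M$, so it is constant by \ref{S:unique}.

(b) By (a) we may assume $r>0$, so that $\alpha\coloneqq\alpha_\tau(F)\in(-1,0)$. We have $Z_{-\tau}(V\boxtimes F)=(e-r\tau)Z(V)$. Hence the slicing $\phi\mapsto\PP^F_{-\tau}(\phi+\alpha)$ is compatible with $Z$. Let $V\in\PP^F_{-\tau}(\phi+\alpha)$. By (a) and Lemma \ref{lem:restrict}(c),
\[
V^{\oplus r}=(V\boxtimes F)_t\in\PP[\phi+\alpha,\phi+\alpha+1].
\]
Now apply \ref{S:unique}.
\end{proof}

In particular, for every $M\in\UU$,
\begin{equation}\label{eq:window}
K\in\PP_M(\phi)\quad\Longrightarrow\quad K_t\in\PP[\phi,\phi+1]\ \text{ for all }t\in T.
\end{equation}

\section{Existence of flat tori}\label{sec:torus}

This section proves the following more precise form of Theorem \ref{thm:A}.

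\begin{Thm}\label{thm:torus}
Let $X$ be a smooth projective variety with a varying elliptic curve $f\colon T\to X$. There is an object $G\in\D(X)$ with the following property. Every stability condition $\sigma$ on $\D(X)$, with respect to a lattice of rank at least two, contains a flat torus of area at most $m_\sigma(G)^2$. If $\sigma$ is geometric, it contains a flat torus of area at most $|\Im(Z(\O_x)\overline{Z(f_*\O_T)})|$.
\end{Thm}

Until Section \ref{sec:limit}, we assume that $\sigma$ is rational and keep the notation of Section \ref{sec:liu}.

\subsection{Kernels of least discriminant}

Call $K\in\D(X\times T)$ \emph{varying} if the class $[K_t]$ in the full Grothendieck group $K_0(X)$ depends on $t$. We need three observations.
\begin{itemize}
\item The structure sheaf $\Gamma$ of the graph of $f$ is varying, because $\ch(\O_x)=[x]$ in the rational Chow ring.
\item An object $V\boxtimes F$ is not varying, because its fibres have class $\mathrm{rk}(F)[V]$.
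\item A varying object has a varying $\sigma_M$-stable factor for every $M$, because $K\mapsto[K_t]$ is additive.
\end{itemize}

\begin{Lem}\label{lem:positive}
If $K$ is varying and $\sigma_M$-stable for some $M\in\UU$, then $Q(K)>0$.
\end{Lem}

\begin{proof}
Suppose $Q(K)=0$. Then $z_0(K)$ and $z_1(K)$ are linearly dependent elements of the lattice $Z(\Lambda)$. So $rz_0(K)=ez_1(K)$, where $(r,e)$ is the rank and degree of some stable sheaf on $T$. Let $F$ be any stable sheaf of this class. Then $Z(K_F)=0$.

The central charge of $\PP_M^F$ is $(e+rM)\circ Z$, so it also vanishes on $K_F$. Since $K$ is not of the form $V\boxtimes F$, Lemma \ref{lem:restrict}(c) gives $K_F\in\PP_M^F(\phi,\phi+1)$, where $\phi$ is the phase of $K$. A nonzero object of this subcategory has nonzero central charge. Hence $K_F=0$ for all such $F$, and so $K=0$, a contradiction.
\end{proof}

Consider all varying objects that are $\sigma_M$-stable for at least one $M\in\UU$. The values of $Q$ on them form a nonempty discrete set of positive numbers. We call such an object \emph{minimal} if it attains the least value.

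\begin{Lem}\label{lem:nowall}
A minimal object is $\sigma_M$-stable for every $M\in\UU$.
\end{Lem}

\begin{proof}
Let $K$ be minimal and suppose the claim fails. By \ref{S:walls} and the connectedness of $\UU$, there is an $M$ for which $K$ is strictly semistable, say of phase $\phi$. Let $W=Z_M^{-1}(\R e^{i\pi\phi})\subset\C^2$, a real subspace of dimension three. The form $Q$ is negative definite on $\ker Z_M$ and positive on the class of $K$. So it has signature $(1,2)$ on $W$. The classes of the Jordan--H\"older factors of $K$ all lie in the same half $W^+$ of the cone $\{Q\geq0\}$, and $W^+$ is convex.

Let $x$ be the class of a varying factor, and let $y\neq0$ be the sum of the classes of the others. By Lemma \ref{lem:positive}, $x$ lies in the interior of $W^+$, so it pairs positively with $y\in W^+$. Therefore $Q(K)=Q(x+y)>Q(x)$, contradicting minimality.
\end{proof}

\begin{Prop}\label{prop:flat}
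Let $K$ be minimal. Then $K_F$ is $\sigma$-semistable for every stable sheaf $F$ on $T$. The classes $[K_F]$ generate a flat torus of area $Q(K)$.
\end{Prop}

\begin{proof}
Let $F$ have rank $r$ and degree $e$. By Lemma \ref{lem:nowall}, $K$ is $\sigma_{-\tau}$-stable for every $\tau\in\H$. Let $\phi(\tau)$ be its phase, and put $\theta(\tau)=\phi(\tau)-\alpha_\tau(F)$. Lemmas \ref{lem:restrict}(c) and \ref{lem:boxes}(b) give
\begin{equation}\label{eq:allwindows}
K_F\in\PP[\theta(\tau),\theta(\tau)+1]\qquad\text{for all }\tau\in\H.
\end{equation}
The function $\pi\theta$ is a continuous branch of the argument of
\[
\mu(\tau)=\frac{z_0(K)-\tau z_1(K)}{e-r\tau}.
\]
Since $Q(K)>0$, the map $\mu$ is a nonconstant M\"obius transformation, and its pole lies on $\R\cup\{\infty\}$. So $\mu(\H)$ is an open half-plane, and it does not contain $0$. Hence $\theta(\H)$ is an open interval $(\psi-1,\psi)$ of length one. The intervals in \eqref{eq:allwindows} then have only the point $\psi$ in common, so $K_F\in\PP(\psi)$.

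The map $[F]\mapsto[K_F]$ is a homomorphism $\NN(T)\to\Lambda$. The central charge maps its image $L$ onto $\Z z_0(K)+\Z z_1(K)$, a lattice of covolume $Q(K)>0$. In particular the homomorphism is injective. Every nonzero element of $L$ is the class of $K_F^{\oplus n}$ or $K_F^{\oplus n}[1]$ for some stable $F$ and some $n>0$.
\end{proof}

\subsection{Bounding the discriminant}

\begin{Lem}\label{lem:bound1}
There is an object $G\in\D(X)$, independent of $\sigma$, such that every minimal object $K$ satisfies $Q(K)\leq m_\sigma(G)^2$.
\end{Lem}

\begin{proof}
By \eqref{eq:resolve}, $\Gamma$ is a summand of an iterated extension of finitely many objects $V_k\boxtimes F_k$, where the $F_k$ are line bundles. By \ref{S:mass} and Lemma \ref{lem:boxes}(b), the $\sigma_{-i}$-mass of $\Gamma$ is at most $\sum_k|\deg F_k-i|\,m_\sigma(V_k)$. This is at most $m_\sigma(G)$, where $G$ is a direct sum of sufficiently many copies of the $V_k$. Now
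\[
|z_0-iz_1|^2=|z_0|^2+|z_1|^2+2Q.
\]
So a varying $\sigma_{-i}$-stable factor of $\Gamma$ has $Q\leq m_\sigma(G)^2$.
\end{proof}

\begin{Lem}\label{lem:bound2}
Suppose that $\Gamma_t\in\PP(1)$ for all $t\in T$. Then every minimal object $K$ satisfies $Q(K)\leq Q(\Gamma)$.
\end{Lem}

\begin{proof}
We first show that $\Gamma\in\PP_M[0,1]$ for all $M\in\UU$. Let $A\to\Gamma\to B$ be the triangle in which $A$ is the first Harder--Narasimhan factor, and suppose that its phase $\phi$ exceeds $1$. By \eqref{eq:window}, the map $A_t\to\Gamma_t$ vanishes, so $A_t[1]$ is a summand of $B_t$. But $A_t[1]$ has phases $\geq\phi+1$, while $B_t$ has phases $<\phi+1$. Hence $A_t=0$ for all $t$, which is absurd.

Similarly, suppose that $B$ is the last factor and has phase $\phi<0$. Then $\Gamma_t\to B_t$ vanishes, so $B_t\in\PP(\leq\phi+1)$ is a summand of $A_t[1]\in\PP(>\phi+1)$. Again this forces $B=0$.

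For $s>0$, define $M\in\UU$ by $Mz=s\Im z-i\Re z$. Write
\[
\rho=\Im z_1,\qquad u=-\Re z_1,\qquad v=\Im z_0.
\]
Then
\[
Z_M=(\Re z_0+s\rho)+i(u+v),\qquad Q=\rho\Re z_0+uv.
\]
Put $c=u(\Gamma)+v(\Gamma)$, which is independent of $s$. Each $\sigma_M$-stable factor of $\Gamma$ has $0\leq u+v\leq c$ and $Q\geq0$. It therefore satisfies
\[
\rho\cdot\Re Z_M\geq s\rho^2-uv\geq s\rho^2-c^2/4.
\]
Since $\rho$ takes discrete values, we may fix $s$ so large that $\Re Z_M$ has the same sign as $\rho$ on every factor with $\rho\neq0$. Then factors of phase in $(\frac12,1]$ have $\rho\leq0$, and factors of phase in $[0,\frac12]$ have $\rho\geq0$.

Now let $A\to\Gamma\to B$ be the triangle with $A\in\PP_M(\frac12,1]$ and $B\in\PP_M[0,\frac12]$. By \eqref{eq:window} and the triangle $B_t[-1]\to A_t\to\Gamma_t$, we have $A_t\in\PP(\frac12,1]$. So $\rho(A)\geq0$, and hence $\rho$ vanishes on all factors of $A$. Since $\rho(\Gamma)=0$, it also vanishes on all factors of $B$.

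Thus every stable factor has $Q=uv\geq0$ and $u+v\geq0$, so $u,v\geq0$. Since $u$ and $v$ are additive, every factor has $Q\leq u(\Gamma)v(\Gamma)=Q(\Gamma)$. One of the factors is varying.
\end{proof}

\subsection{Proof of the theorem and first consequences}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Choose rational stability conditions $\sigma_n=(Z_n,\PP_n)$ converging to $\sigma$. By Proposition \ref{prop:flat} and Lemma \ref{lem:bound1}, $\sigma_n$ contains a flat torus $L_n$ of area at most $m_{\sigma_n}(G)^2$.

If $\sigma$ is geometric, we may normalize it so that $Z(\O_x)=-1$ and $\O_x\in\PP(1)$. By \ref{S:walls}, we may choose the $\sigma_n$ geometric with the same normalization. Lemma \ref{lem:bound2} then gives in addition
\[
\area(L_n)\leq\Im\big(Z_n(\O_x)\overline{Z_n(f_*\O_T)}\big).
\]

For large $n$, the constant in the support property of $\sigma_n$ can be taken independent of $n$. So the lattices $Z_n(L_n)$ have bounded covolume, and their shortest vectors are bounded away from zero. They therefore have bases of bounded length. By the support property again, the $L_n$ have bases in a fixed finite subset of $\Lambda$. After passing to a subsequence, $L_n=L$ is constant. By \ref{S:walls}, $L$ is a flat torus in $\sigma$, and the bounds on its area pass to the limit.
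\end{proof}

\begin{Cor}\label{cor:masur}
Let $X$ have a varying elliptic curve, and let $\sigma\in\Stab(X)$.
\begin{enumerate}[label=(\alph*)]
\item $\sys(\sigma\cdot g)^2\leq\frac{2}{\sqrt3}\,\delta(g)\,m_\sigma(G)^2$ for all $g\in\GLt$.
\item The phases of $\sigma$-stable objects are dense in $\R$.
\item If $N(R)$ is the number of classes of $\sigma$-stable objects with $|Z|\leq R$, then $\liminf_{R\to\infty}N(R)/R^2>0$.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $L$ be the flat torus of Theorem \ref{thm:torus}. Part (a) is \eqref{eq:loewner} for $\sigma\cdot g$. For each primitive $w\in L$, take a stable factor of a semistable object of class $w$. Its central charge lies on the segment from $0$ to $Z(w)$. The directions of these segments are distinct and dense, and the number of segments of length at most $R$ is asymptotic to $6R^2/(\pi\,\area(L))$.
\end{proof}

Some hypothesis on $X$ is necessary: all three statements fail for the stability conditions on $\P^1$ that have only two stable objects up to shift.

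\section{Systolic inequality for the quintic and other simply connected threefolds}\label{sec:strict}

\subsection{Varying elliptic curves}

We use the theorem of Mumford, Roitman and Bloch--Srinivas \cite{BS}: if $Y$ is smooth and projective and $\CH_0(Y)_\Q$ is supported on a divisor, then $H^0(Y,K_Y)=0$. Recall also that $\CH_0$ of a smooth quasi-projective variety is generated by the points of any dense open subset.

\begin{Prop}\label{prop:examples}
Suppose that $H^0(X,K_X)\neq0$. Then $X$ has a varying elliptic curve in each of the following cases: $X$ is fibred in genus one curves; $X$ is fibred in K3 surfaces; $X$ is a Hilbert scheme of points on a projective K3 surface.
\end{Prop}

\begin{proof}
A general point of a projective K3 surface lies on a nonconstant image of an elliptic curve \cite[Chapter 13]{Huy16}. So in each case $\CH_0(X)$ is generated by points on such curves. (For the Hilbert scheme, move one point of a general reduced subscheme.) Each of these curves meets a fixed ample divisor. If none were varying, $\CH_0(X)_\Q$ would be supported on that divisor.
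\end{proof}

A very general quintic has no fibration, but a degeneration of it does.

\begin{Prop}\label{prop:quintic}
A very general quintic threefold contains a varying smooth plane cubic.
\end{Prop}

\begin{proof}
Let $I$ be the variety of tuples $(X,T,t,t')$, where $T\subset\P^4$ is a smooth plane cubic, $t,t'\in T$, and $X\supset T$ is a possibly singular quintic hypersurface. It is a projective bundle over a smooth irreducible variety. It dominates the space of quintics, because a general quintic contains a smooth plane cubic \cite{Knu}.

Rational equivalence specializes in flat projective families, including to singular fibres \cite[Section 20.3]{Ful}. So if $[t]\neq[t']$ in $\CH_0(X)_\Q$ at one point of $I$, the same holds at the geometric generic point, and hence at a very general point. It suffices to find one such point.

Let $\ell\subset\P^4$ be a line, and let $D$ be the exceptional divisor of its blow-up. The anticanonical system $|5H-2D|$ of the blow-up is ample and base point free. So a general member $Y$ is smooth and connected, with trivial canonical bundle. Its image $X_0\subset\P^4$ is a quintic that is double along $\ell$. Projection from $\ell$ fibres $Y$ over $\P^2$, and a general fibre maps isomorphically to a smooth plane cubic in $X_0$ that meets $\ell$.

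Suppose that on each of these cubics all points had the same class in $\CH_0(X_0)_\Q$. Then $\CH_0(X_0\setminus\ell)_\Q=0$, so $\CH_0(Y)_\Q$ would be supported on $Y\cap D$. This contradicts $H^0(Y,K_Y)\neq0$.
\end{proof}

\subsection{Comparison of area and volume}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\sigma_0$ be geometric with central charge \eqref{eq:BMS}. Then $Z(\O_x)=-1$ and $\Im Z(f_*\O_T)=\deg f^*H$. By Theorem \ref{thm:torus}, $\sigma_0$ contains a flat torus $L$ with $\area(L)\leq\deg f^*H$.

We have $Z=\int_X\Theta\cdot\ch$ with
\[
\Theta=e^{-\beta}\Big((-1+bH+aH^2)+i\big(H-\tfrac{\alpha^2}{2}H^3\big)\Big).
\]
Since $\td(X)^{-1}=1-c_2(X)/12$, formula \eqref{eq:volTheta} gives
\[
\vol(\sigma_0)=\Big|(\alpha^2+2a)H^3+\frac{c_2(X)\cdot H}{6}\Big|.
\]
As $X$ is not covered by an abelian variety, $c_2(X)\cdot H>0$ by \cite{Yau}. Therefore
\[
\frac{\area(L)}{\vol(\sigma_0)}\leq\frac{6\deg f^*H}{c_2(X)\cdot H}.
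\]
The left side is constant along the $\GLt$-orbit of $\sigma_0$, so the inequality follows from \eqref{eq:loewner}.

The stability conditions of \cite{Li19} on the quintic are geometric, with central charges of the form \eqref{eq:BMS}. Here $c_2(X)\cdot H=50$, and Proposition \ref{prop:quintic} provides $f$ with $\deg f^*H=3$.
\end{proof}

\begin{Rmk}[Special fibres]
Flat tori specialize. Let $(\sigma_b)_{b\in B}$ be a stability condition over an irreducible base variety in the sense of \cite{BLM}. The relative moduli stacks of semistable objects are universally closed. So for each of the countably many $L$, the set of $b$ for which $L$ is a flat torus in $\sigma_b$ is closed. Hence if $\sigma_b$ contains a flat torus of area at most $A$ for very general $b$, it does so for all $b$. In particular, the bound for the very general quintic passes to all smooth quintics for any stability condition as in Theorem \ref{thm:B} that is defined over their universal family.
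\end{Rmk}

\section{Systolic inequality for threefolds with infinite fundamental group}\label{sec:infinite}

We first treat the product of a surface and an elliptic curve. There Lemma \ref{lem:restrict} produces enough flat tori to control the volume of every stability condition.

\subsection{Reduction to a lattice-theoretic problem}

Let $S$ be a projective K3 or abelian surface of Picard rank $\rho$. The Mukai pairing $-\chi$ makes $\NN(S)$ an even lattice of signature $(2,\rho)$. Its discriminant has the same absolute value as that of $\NS(S)$.

\begin{Thm}\label{thm:surface}
For every $\sigma\in\Stab(S)$, every nonzero $v\in\NN(S)$ with $v^2\geq0$ is the class of a $\sigma$-semistable object.
\end{Thm}

For K3 surfaces this is \cite[Theorem 6.8]{BM14} on the distinguished component, and every component is the image of that one under an autoequivalence \cite[Theorem 1.3]{Ouc}. For abelian surfaces it follows from \cite{MYY} and the connectedness of $\Stab(S)$ \cite[Theorem 3.15]{HMS}.

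Let $T$ be an elliptic curve. For a central charge on $S\times T$, let $\vol_0$ denote the volume computed in a basis of the sublattice $\NN(S)\otimes\NN(T)$. If $S$ is a K3 surface, this sublattice has full rank and $\vol_0=\vol$.

\begin{Thm}\label{thm:product}
Let $\sigma$ be a stability condition on $\D(S\times T)$ with respect to a lattice $\Lambda$. Assume that the Hilbert polynomial for some product polarization $h\boxtimes h'$ factors through $\Lambda$. Then
\[
\sys(\sigma)^2\leq C_S\cdot\vol_0(\sigma),\qquad C_S=\frac{2}{\sqrt3}\,\rho^{\rho/2}\sqrt{|\disc\,\NS(S)|}.
\]
\end{Thm}

The lattice-theoretic input is the following. We write $\operatorname{tr}A$ for the trace of a quadratic form $A$ with respect to the Mukai pairing.

\begin{Prop}\label{prop:lattice}
Let $A$ be a quadratic form on $\NN(S)_\R$ whose positive index is at most two. Suppose that $A(v)>0$ whenever $v\neq0$ and $v^2\geq0$. Then $\operatorname{tr}A>0$, and there is a nonzero $v\in\NN(S)$ with $v^2\geq0$ and
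\[
A(v)\leq2\rho^{\rho/2}\sqrt{|\disc\,\NS(S)|}\cdot\operatorname{tr}A.
\]
\end{Prop}

\begin{proof}
The forms $A(v)$ and $v^2$ have no common nontrivial zero, and the dimension is at least three. So some linear combination of them is positive definite \cite{Cal}, and they can be diagonalized together:
\[
v^2=x_1^2+x_2^2-\sum_{j=1}^\rho y_j^2,\qquad A(v)=a_1x_1^2+a_2x_2^2-\sum_{j=1}^\rho b_jy_j^2.
\]
By hypothesis $a_1,a_2>0$. The bound on the positive index then forces $b_j\geq0$ for all $j$. Hence $\operatorname{tr}A=a_1+a_2+\sum_jb_j$ is positive, and
\[
A(v)\leq(x_1^2+x_2^2)\operatorname{tr}A.
\]
Put $R^2=\rho^{\rho/2}\sqrt{|\disc\,\NS(S)|}$. The box $|x_i|\leq R$, $|y_j|\leq\rho^{-1/2}$ has volume $2^{\rho+2}$ times the covolume of $\NN(S)$. By Minkowski's theorem it contains a nonzero lattice vector $v$. This vector has $x_1^2+x_2^2\leq2R^2$ and $v^2\geq-1$. Since the lattice is even, $v^2\geq0$.
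\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Write $v\in\NN(S)_\R$ as $v'+v''$, where $v'$ lies in the span of $H^0$, $h$ and $H^4$, and $v''\in h^\perp\subset\NS(S)_\R$. The Hilbert polynomial of $v$ determines $v'$, and $h^\perp$ is negative definite. For $w\in\NN(T)_\R$, the Hilbert polynomial of $v\otimes w$ is the product of those of $v$ and $w$.

Let $F$ be a stable sheaf on $T$. We claim that the stability condition $(Z^F,\PP^F)$ on $\D(S)$ given by Lemma \ref{lem:restrict} is full. Let $v$ be the class of a stable object. The support property of $\sigma$ gives $\|v'\|\leq c\,|Z^F(v)|$ and $1\leq c\,|Z^F(v)|$, with $c$ independent of $v$. Serre duality gives $v^2\geq-2$, that is, $-(v'')^2\leq(v')^2+2$. So $\|v\|\leq c'|Z^F(v)|$ for a constant $c'$, which proves the claim.

By Theorem \ref{thm:surface}, it follows that for every nonzero $v\in\NN(S)$ with $v^2\geq0$, all nonzero classes in $v\otimes\NN(T)$ are represented by $\sigma$-semistable objects. These classes form a flat torus of area $|A(v)|$, where
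\[
A(v)\coloneqq\Im\Big(Z(v\otimes[\O_t])\,\overline{Z(v\otimes[\O_T])}\Big).
\]
The quadratic form $A$ is pulled back from a form of signature $(2,2)$ on $\C^2$. So both $A$ and $-A$ have positive index at most two.

By the support property, the norm of the Hilbert polynomial of $v\otimes w$ is at most a constant times $|Z(v\otimes w)|$, for all integral $v,w$ with $v^2\geq0$. By homogeneity and density, the same holds for real $v,w$ with $v^2\geq0$. If such a $v$ is nonzero, then $v'\neq0$. So $w\mapsto Z(v\otimes w)$ is injective on $\NN(T)_\R$, which means that $A(v)\neq0$. The set $\{v\neq0:v^2\geq0\}$ is connected, because the signature is $(2,\rho)$. Hence $A$ or $-A$ satisfies the hypotheses of Proposition \ref{prop:lattice}.

Finally, the Euler form on $\NN(S)\otimes\NN(T)$ is $\chi_S\otimes\chi_T$, and $[\O_T],[\O_t]$ is a symplectic basis for $\chi_T$. So $\vol_0(\sigma)=2|\operatorname{tr}A|$. Apply \eqref{eq:loewner} to the flat torus $v\otimes\NN(T)$, with $v$ as in Proposition \ref{prop:lattice}.
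\end{proof}

\subsection{Passing to \'etale quotients}

The distinguished component $\Stab^\dagger(X)$ is the component containing the large volume stability conditions of Li \cite{Li26}; see \cite{LLL,Che}. We need only the following property of it.
\begin{itemize}
\item[$(*)$] There is an ample line bundle $\O(1)$ such that, for every $\epsilon>0$, the component contains a stability condition with $d(\PP,\PP\otimes\O(1))<\epsilon$.
\end{itemize}
Indeed, Li's stability conditions are induced from those on a power of an elliptic curve. There, twisting by the polarization translates the $B$-field, and the resulting distance tends to zero in the large volume limit; see \cite{Li26} and \cite[Section 2]{CF}.

\begin{Lem}\label{lem:cover}
Let $\pi\colon Y\to X$ be a finite \'etale cover, and let $\sigma\in\Stab^\dagger(X)$. Then $\pi_*\O_Y\otimes\PP(\phi)\subset\PP(\phi)$ for all $\phi$.
\end{Lem}

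\begin{proof}
The bundle $\pi_*\O_Y$ is a summand of the corresponding bundle for the Galois closure. So we may assume that $\pi$ is Galois, say of degree $n$. The functor $R=\pi_*\O_Y\otimes-$ is self-adjoint, satisfies $R^2\cong R^{\oplus n}$, and acts on $\NN(X)$ as multiplication by $n$.

We claim that if $R\PP(\phi)\subset\PP[\phi-\eta,\phi+\eta]$ for some $\eta<\frac12$ and all $\phi$, then $R$ preserves each $\PP(\phi)$. Let $0\neq E\in\PP(\phi)$. Let $A\to RE\to B$ be the triangle in which $A$ is the first Harder--Narasimhan factor, of phase $\psi$. The triangle
\[
RB[-1]\to RA\to(RE)^{\oplus n}
\]
shows that $RA\in\PP[\psi-\eta,\psi]$. Since $Z(RA)=nZ(A)$, we get $RA\in\PP(\psi)$. Now $\Hom(RA,E)=\Hom(A,RE)\neq0$, so $\psi\leq\phi$. Thus $RE\in\PP[\phi-\eta,\phi]$, and $Z(RE)=nZ(E)$ gives $RE\in\PP(\phi)$. This proves the claim.

By the claim, if $R$ preserves one slicing in $\Stab(X)$, it preserves all those at distance less than $\frac14$ from it. So the locus where the lemma holds is open and closed.

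It remains to see that this locus meets $\Stab^\dagger(X)$. Apply \eqref{eq:resolve} to $\pi_*\O_Y$, and take $\sigma$ as in $(*)$ with $\epsilon$ small. Then $R\PP(\phi)\subset\PP(\geq\phi-\frac14)$ for all $\phi$. By self-adjointness, also $R\PP(\phi)\subset\PP(\leq\phi+\frac14)$. So the claim applies to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The last assertion is a special case of Theorem \ref{thm:product}. For the first, we begin by finding a finite \'etale cover $\pi\colon S\times T\to X$, with $S$ a K3 or abelian surface and $T$ an elliptic curve, such that
\begin{equation}\label{eq:pure}
\pi^*\NN(X)_\Q\subset(\NN(S)\otimes\NN(T))_\Q.
\end{equation}
By the decomposition theorem \cite{Bea}, $X$ has a finite \'etale Galois cover that is either the product of a K3 surface and an elliptic curve, or an abelian threefold $B$. In the first case \eqref{eq:pure} is automatic.

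In the second case, some deck transformation is not a translation, because $X$ is not an abelian variety. Let $g\neq1$ be its linear part. It has finite order, and $g-1$ is not surjective because the transformation has no fixed point. Put $B_1=\ker(g-1)^0$ and $B_2=\operatorname{im}(g-1)$. Both are nonzero, and $B_1\times B_2\to B$ is an isogeny. So one of them is an abelian surface $S$ and the other is an elliptic curve $T$.

The automorphism $g$ acts trivially on $B_1$. It has no invariants on $H^1(B_2)$, nor on its Poincar\'e dual, so it has none on $H^{\mathrm{odd}}(B_2)$. Classes pulled back from $X$ are $g$-invariant. Hence they have no component in $H^{\mathrm{odd}}(B_1)\otimes H^{\mathrm{odd}}(B_2)$, which proves \eqref{eq:pure}.

Now let $\sigma\in\Stab^\dagger(X)$. By Lemma \ref{lem:cover} and \ref{S:induce}, it induces a stability condition $\sigma'$ on $\D(S\times T)$ with lattice $\pi_*\NN(S\times T)$. Since $\pi_*$ preserves semistability and central charges, $\sys(\sigma)\leq\sys(\sigma')$. By \eqref{eq:pure}, the pullback of a polarization of $X$ is numerically a product polarization. Its Hilbert polynomial factors through $\pi_*$, so Theorem \ref{thm:product} applies to $\sigma'$.

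Write $Z=\chi(x,-)$. The central charge of $\sigma'$ is $\chi(\pi^*x,-)$. By \eqref{eq:vol} and \eqref{eq:pure},
\[
\vol_0(\sigma')=|\chi(\pi^*\overline x,\pi^*x)|=\deg\pi\cdot\vol(\sigma).
\]
We conclude that $\sys(\sigma)^2\leq C_S\deg\pi\cdot\vol(\sigma)$.
\end{proof}

\section{Future studies}\label{sec:future}

\subsection*{The whole component for the quintic}
Let $X$ be a Calabi--Yau threefold with a varying elliptic curve. By Corollary \ref{cor:masur},
\[
\sup_{g\in\GLt}\frac{\sys(\sigma\cdot g)^2}{\vol(\sigma\cdot g)}\leq\frac{2}{\sqrt3}\cdot\frac{m_\sigma(G)^2}{\vol(\sigma)}
\]
whenever $\vol(\sigma)\neq0$. So the systolic inequality holds on the orbit, under $\GLt$ and all autoequivalences, of any compact subset of $\Stab(X)$ on which the volume does not vanish. To settle Question \ref{Q} for $X$, it would suffice to bound $\vol(\sigma)$ from below by a multiple of the least area of a flat torus in $\sigma$. For the quintic, we do not know whether the volume is nonzero everywhere on $\Stab^\dagger(X)$.

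\subsection*{Varieties without elliptic curves}
The proof of Theorem \ref{thm:torus} produces flat tori from any varying object on $X\times T$, not only from a graph. The triviality of the canonical bundle of $T$ is essential in \eqref{eq:adj}. Does Corollary \ref{cor:masur} hold whenever $\CH_0(X)_\Q\neq\Q$? Simple abelian threefolds are a natural test case.

\end{document}
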